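\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Dom}{\operatorname{Dom}}
\newcommand{\SQ}{\mathsf S}
\newcommand{\IN}{\mathsf I}

\begin{document}

\title[Dimension-free Leibniz rules for the Dunkl Laplacian]{Dimension-free fractional Leibniz rules for the Dunkl Laplacian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the fractional Leibniz rule
$$\|(-\Delta_k)^s(fg)\|_{p}\le C\big(\|(-\Delta_k)^sf\|_{p_1}\|g\|_{p_2}+\|f\|_{\widetilde p_1}\|(-\Delta_k)^sg\|_{\widetilde p_2}\big)$$
for the Dunkl Laplacian holds for every $s>0$ with a constant depending only on $s$ and the exponents. The constant is independent of the dimension, the root system and the multiplicity, and the functions need not be invariant. We deduce this from an extrapolation theorem: for an arbitrary symmetric Markov semigroup, the Leibniz rules of all orders are equivalent to a Bernstein condition at the single endpoint $L^2\times L^2\to L^1$. We also obtain a commutator estimate and a chain rule, as well as uniform Leibniz rules for the Ornstein--Uhlenbeck, spherical and trigonometric Dunkl operators.
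\end{abstract}

\maketitle

\section{Introduction and statement of the main results}

Let $L$ be a nonnegative operator on a space of functions and let $s>0$. A \emph{fractional Leibniz rule} for $L$ is an inequality
\begin{equation}\label{leibniz}
\|L^s(fg)\|_{p}\le C\big(\|L^sf\|_{p_1}\|g\|_{p_2}+\|f\|_{\widetilde p_1}\|L^sg\|_{\widetilde p_2}\big),
\end{equation}
where $1/p=1/p_1+1/p_2=1/\widetilde p_1+1/\widetilde p_2$. For $L=-\Delta$ on $\R^d$, such estimates go back to Kato--Ponce \cite{KP}, Kenig--Ponce--Vega \cite{KPV} and Gulisashvili--Kon \cite{GK}. The following developments are the most relevant here.
\begin{itemize}
\item Grafakos--Oh \cite{GO} treated $p\le1$, and Li \cite{Li} proved commutator estimates of all orders.
\item Coulhon--Russ--Tardivel-Nachef \cite{CRT} and Badr--Bernicot--Russ \cite{BBR} treated Lie groups and manifolds by semigroup methods.
\item Bernicot--Coulhon--Frey \cite{BCF} and Bernicot--Frey \cite{BF} obtained rules of low order for semigroups on doubling spaces, assuming estimates on the semigroup and its gradient.
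\item Coulhon--Rogers \cite{CR} showed that the rule can fail for Markov generators, even when the heat kernel satisfies good bounds.
\end{itemize}

Now let $\Delta_k$ be the Dunkl Laplacian on $\R^d$ attached to a root system $R$, its reflection group $G$ and a multiplicity $k\ge0$, and let $\mu_k$ be the associated measure (see Section \ref{sec prel}). Our starting point is the following theorem of Bui and Mukherjee.

\begin{thm}[\cite{BM}]
Let $s>0$ and $1<p,p_1,p_2,\widetilde p_1,\widetilde p_2<\infty$. Then \eqref{leibniz} holds for $L=-\Delta_k$, the measure $\mu_k$ and all $f,g\in\mathcal S(\R^d)$, with a constant depending on $s$, the exponents, $d$, $R$ and $k$.
\end{thm}

Bui--Han--Mukherjee \cite{BHM} extended this to Besov and Triebel--Lizorkin spaces. Both proofs use pointwise kernel bounds and the doubling property, so they give no uniform control as $d$ or $k$ grows. These regimes are natural ones. For the symmetric group, $\Delta_k$ generates, on invariant functions, the Dyson Brownian motion of $d$ particles with $\beta=2k$, and the homogeneous dimension is $d+kd(d-1)$.

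Uniform estimates in Dunkl analysis have so far concerned mainly Riesz transforms and related linear operators; see Hejna \cite{H}, D'Emilio--Wick \cite{DW} and Mukherjee \cite{M}. For general root systems, the $L^p$ bounds of \cite{H,DW} are independent of $k$ only on $G$-invariant functions. In this article we show that the Leibniz rule of every order is independent of $d$, $R$ and $k$, for all functions.

\begin{defn}
Exponents $p,p_1,p_2,\widetilde p_1,\widetilde p_2$ are \emph{admissible} if
$$1\le p<\infty,\qquad 1<p_1,p_2,\widetilde p_1,\widetilde p_2\le\infty,\qquad \frac1p=\frac1{p_1}+\frac1{p_2}=\frac1{\widetilde p_1}+\frac1{\widetilde p_2},$$
and $\min(p_1,\widetilde p_1)<\infty$, $\min(p_2,\widetilde p_2)<\infty$.
\end{defn}

\begin{thm}\label{main}
For every $s>0$ and all admissible exponents there is a constant $C$, depending only on $s$ and the exponents, such that
\begin{align*}
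\|(-\Delta_k)^s(fg)\|_{L^p(d\mu_k)}\le{}& C\,\|(-\Delta_k)^sf\|_{L^{p_1}(d\mu_k)}\|g\|_{L^{p_2}(d\mu_k)}\\
&+C\,\|f\|_{L^{\widetilde p_1}(d\mu_k)}\|(-\Delta_k)^sg\|_{L^{\widetilde p_2}(d\mu_k)}
\end{align*}
for every $d\ge1$, every root system in $\R^d$, every $k\ge0$ and all $f,g\in\mathcal S(\R^d)$.
\end{thm}

The choice $p_1=\widetilde p_2=p>1$, $p_2=\widetilde p_1=\infty$ is admissible and gives the Sobolev algebra property. It leads to a uniform chain rule.

\begin{cor}\label{chain}
Let $s>0$, $1<p<\infty$, and let $\Phi\in C^\infty(\R)$ satisfy $\Phi(0)=0$. There is $C=C(s,p,\Phi)$ such that
$$\|(-\Delta_k)^s\Phi(f)\|_{L^p(d\mu_k)}\le C\,\|(-\Delta_k)^sf\|_{L^p(d\mu_k)}$$
for all $d,R,k$ and all real $f\in\mathcal S(\R^d)$ with $|f|\le1$.
\end{cor}

Theorem \ref{main} comes from a stronger estimate of Kenig--Ponce--Vega type. As usual, $r'$ denotes the exponent conjugate to $r$.

\begin{thm}\label{commutator}
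Let $L=-\Delta_k$, $s>0$ and $1\le p<\infty$. Let $1<r_1,r_2,\widetilde r_1,\widetilde r_2<\infty$ satisfy $1/p=1/r_1+1/r_2=1/\widetilde r_1+1/\widetilde r_2$, let $q$ be the smallest of these four exponents, and let $0<\epsilon<\min(s,1/2,1/q')$. Then, for $f,g\in\mathcal S(\R^d)$,
\begin{equation}\label{kpv}
\begin{split}
\|L^s(fg)-fL^sg-gL^sf\|_p\le{}& C\,\|L^\epsilon f\|_{r_1}\|L^{s-\epsilon}g\|_{r_2}\\
&+C\,\|L^{s-\epsilon}f\|_{\widetilde r_1}\|L^{\epsilon}g\|_{\widetilde r_2},
\end{split}
\end{equation}
where $C$ depends only on $s$, $\epsilon$ and the exponents.
\end{thm}

\begin{rem}
Theorem \ref{main} cannot extend to $p<1$ for noninteger $s$: when $k=0$, the inequality fails as soon as $d(1/p-1)\ge2s$ \cite{GO}. We do not decide whether it remains uniform for $p=\infty$, for an exponent $1$ on the right, or when $p_1=\widetilde p_1=\infty$ or $p_2=\widetilde p_2=\infty$.
\end{rem}

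Our proof uses no kernel estimates. It isolates one property, which makes sense for any symmetric Markov semigroup $e^{-tL}$. Write $\mathcal E_A=\mathbf 1_{[0,A]}(L)L^2$ for the space of band-limited functions.

\begin{defn}
The operator $L$ satisfies the \emph{Bernstein condition} if for every integer $n\ge1$ there is $K_n<\infty$ with the following property. For all $A>0$ and $f,g\in\mathcal E_A$, the product $fg$ lies in the $L^1$-domain of $L^n$, and
\begin{equation}\label{bernstein}
\|L^n(fg)\|_1\le K_nA^n\|f\|_2\|g\|_2 .
\end{equation}
\end{defn}

In the next theorem, $\mathcal C$ is the class of functions lying in the $L^r$-domain of $L^j$ for all $j\ge0$ and $1<r<\infty$.

\begin{thm}\label{abstract}
For any symmetric Markov semigroup $e^{-tL}$, the following are equivalent.
\begin{enumerate}[label=(\roman*)]
\item $L$ satisfies the Bernstein condition.
\item For all $s>0$ and all admissible exponents, \eqref{leibniz} holds on $\mathcal C$. In particular, $fg$ lies in the $L^p$-domain of $L^s$ for $f,g\in\mathcal C$.
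\end{enumerate}
In this case \eqref{kpv} also holds on $\mathcal C$, in the range of Theorem \ref{commutator}. The constants depend only on the numerical parameters in the inequalities and on one $K_n$, where $n$ is determined by those parameters.
\end{thm}

We verify \eqref{bernstein} for $-\Delta_k$ with $K_n=4^n$. The Laplacian of a product involves ordinary derivatives and divided differences of the factors. When $k\ne0$ these operators do not commute with $\Delta_k$, which is the obstacle to reaching high orders uniformly. However, by the Paley--Wiener theorem they never \emph{raise} the frequency, and in $L^2$ this is enough. The same observation applies to three further operators, defined in Section \ref{sec other}.

\begin{thm}\label{others}
Let $L$ be the Dunkl Ornstein--Uhlenbeck operator, the Dunkl Laplacian on the sphere, or the Heckman--Opdam Laplacian on the torus. Then \eqref{leibniz} and \eqref{kpv} hold on $\mathcal C$, in the ranges above, with constants independent of the dimension, the root system and the multiplicity.
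\end{thm}

For type $A$ and invariant functions, the first and last of these operators are the generators of the Dyson dynamics of the Gaussian and circular $\beta$-ensembles.

Several of our tools are borrowed. Interpolating a strong Hilbert space estimate against a bound coming from positivity is a method of Stein \cite{St}; see also Pisier \cite{Pi}. Semigroup paraproducts appear in \cite{BBR,BCF,BF}, and iterated product formulas in Ledoux \cite{Le}. Lemma \ref{GN} is a semigroup form of the pointwise interpolation inequalities of \cite{MS}. The fact that products of band-limited functions are band-limited is already used in \cite{BM,BHM}.

Section \ref{sec prel} fixes notation and states the results that we quote. Section \ref{sec ingr} proves the Bernstein inequality and some vector-valued estimates. Section \ref{sec para} bounds the pieces of a paraproduct decomposition, and Section \ref{sec proofs} sums them to prove the theorems.

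\section{Preliminaries}\label{sec prel}

\subsection{The Dunkl Laplacian}
We use the normalization of \cite{BM}. Thus $R\subset\R^d$ is a reduced root system with $|\lambda|^2=2$ for $\lambda\in R$, the reflections are $\sigma_\lambda x=x-\langle\lambda,x\rangle\lambda$, and $k:R\to[0,\infty)$ is $G$-invariant. The measure $d\mu_k$ is a constant multiple of $\prod_{\lambda\in R}|\langle\lambda,x\rangle|^{k(\lambda)}dx$, and $d_k=d+\sum_{\lambda\in R}k(\lambda)$. Set
$$\delta_\lambda f(x)=\frac{f(x)-f(\sigma_\lambda x)}{\langle\lambda,x\rangle},\qquad
\Delta_kf=\Delta f+\sum_{\lambda\in R}k(\lambda)\,\frac{\partial_\lambda f-\delta_\lambda f}{\langle\lambda,x\rangle}.$$
Direct computation gives
\begin{equation}\label{product}
\Delta_k(fg)=g\,\Delta_kf+f\,\Delta_kg+2\sum_{j=1}^d\partial_jf\,\partial_jg+\sum_{\lambda\in R}k(\lambda)\,\delta_\lambda f\,\delta_\lambda g .
\end{equation}
The Dunkl transform $\mathcal F_k$ is unitary on $L^2(d\mu_k)$, preserves $\mathcal S(\R^d)$, and turns $-\Delta_k$ into multiplication by $|\xi|^2$. The heat semigroup $e^{t\Delta_k}$ has a positive symmetric kernel of total mass one \cite{Ro}.

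We need the Paley--Wiener theorem for balls \cite{dJ}: $\mathcal F_k^{-1}$ maps the smooth functions supported in $\{|\xi|\le a\}$ onto the space $PW_a$ of entire functions $f$ such that
\begin{equation}\label{PW}
\sup_{z\in\mathbb C^d}(1+|z|)^Ne^{-a|\operatorname{Im}z|}|f(z)|<\infty\qquad\text{for every }N.
\end{equation}

\subsection{Symmetric Markov semigroups}
Let $(\Omega,\mu)$ be a $\sigma$-finite measure space. A \emph{symmetric Markov semigroup} is a family $P_t=e^{-tL}$, with $L\ge0$ self-adjoint on $L^2$, such that $P_t$ preserves positivity and $P_t1=1$. It is contractive on every $L^p$ and strongly continuous for $p<\infty$. We write $\Dom_p(L^s)$ for the domain of the closed operator $L^s$ on $L^p$. The following facts are classical.
\begin{enumerate}[label=(M\arabic*)]
\item \cite[Chapter III]{St} The semigroup is bounded analytic on $L^r$ for $1<r<\infty$. The maximal function $P^*f=\sup_{t>0}|P_tf|$ satisfies $\|P^*f\|_r\le C_r\|f\|_r$ for $1<r\le\infty$.
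\item \cite[Chapter IV]{St} For integers $j\ge1$ and $1<r<\infty$,
$$\Big\|\Big(\int_0^\infty|(tL)^jP_tf|^2\frac{dt}t\Big)^{1/2}\Big\|_r\le C_{j,r}\|f\|_r .$$
\item \cite{BBW} Let $1\le p<\infty$, let $n>s>0$ with $n$ an integer, and put $H_u=(I-P_u)^n$. Then $h\in L^p$ lies in $\Dom_p(L^s)$ if and only if $\int_\eta^\infty H_uh\,u^{-s-1}du$ converges in $L^p$ as $\eta\to0$. The limit is $c_{n,s}L^sh$, where $c_{n,s}=\int_0^\infty(1-e^{-u})^nu^{-s-1}du$.
\end{enumerate}
The constants in (M1) and (M2) can be taken independent of the semigroup, since otherwise a countable direct sum would violate these results.

By analyticity, $\mathcal C$ contains $P_t(L^1\cap L^\infty)$. It is therefore dense in $L^2$ and invariant under $P_t$, hence a core for each $L^n$ on $L^2$. For $L=-\Delta_k$, every Schwartz function lies in $\Dom_p(L^j)$ for all $j$ and $1\le p<\infty$, and (M3) agrees with the definition of $(-\Delta_k)^s$ through $\mathcal F_k$.

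\section{Ingredients for the proof of Theorem \ref{main}}\label{sec ingr}

\subsection{A Bernstein inequality for products}

\begin{prop}\label{criterion}
Let $e^{-tL}$ be a symmetric Markov semigroup. Suppose that there are linear operators $D_1,\dots,D_J$ and, for each $A>0$, a dense subspace $\mathcal P_A$ of $\mathcal E_A$, such that
\begin{enumerate}[label=(\alph*)]
\item $L$ and all $D_j$ map $\mathcal P_A$ into itself;
\item for $f,g\in\mathcal P_A$ we have $f\bar g\in\Dom_1(L)$ and
$$L(f\bar g)=(Lf)\,\bar g+f\,\overline{Lg}-2\sum_{j}D_jf\,\overline{D_jg}.$$
\end{enumerate}
Then $L$ satisfies the Bernstein condition with $K_n=4^n$.
\end{prop}

\begin{proof}
Since $P_t$ preserves integrals, $\int Lh\,d\mu=0$ for $h\in\Dom_1(L)$. Integrating (b) with $g=f$ gives
$$\sum_j\|D_jf\|_2^2=\langle Lf,f\rangle\le A\|f\|_2^2,\qquad f\in\mathcal P_A .$$
We show by induction that $f\bar g\in\Dom_1(L^n)$ and $\|L^n(f\bar g)\|_1\le(4A)^n\|f\|_2\|g\|_2$ for $f,g\in\mathcal P_A$. The case $n=0$ is the Cauchy--Schwarz inequality. By (a), the induction hypothesis applies to every product on the right of (b). Hence $f\bar g\in\Dom_1(L^{n+1})$ and
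\begin{align*}
\|L^{n+1}(f\bar g)\|_1&\le(4A)^n\Big(\|Lf\|_2\|g\|_2+\|f\|_2\|Lg\|_2+2\sum_j\|D_jf\|_2\|D_jg\|_2\Big)\\
&\le(4A)^{n+1}\|f\|_2\|g\|_2 .
\end{align*}
As $L^n$ is closed on $L^1$, the estimate extends to $\mathcal E_A$. Finally, $\mathcal E_A$ is stable under complex conjugation.
\end{proof}

\begin{prop}\label{dunkl bernstein}
For all $d$, $R$ and $k\ge0$, the operator $-\Delta_k$ satisfies the Bernstein condition with $K_n=4^n$.
\end{prop}

\begin{proof}
Take $\mathcal P_A=PW_{\sqrt A}$, and let the $D_j$ be the operators $\partial_1,\dots,\partial_d$ and $\sqrt{k(\lambda)/2}\,\delta_\lambda$, $\lambda\in R$. By the Paley--Wiener theorem, $\mathcal P_A$ consists of Schwartz functions, is dense in $\mathcal E_A$ and is stable under $\Delta_k$. Condition (b) is \eqref{product}.

Cauchy's estimates show that derivatives preserve \eqref{PW}. For $f\in\mathcal P_A$, the function
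$$\delta_\lambda f(z)=\int_0^1(\partial_\lambda f)\big(z-v\langle\lambda,z\rangle\lambda\big)\,dv$$
is entire. Where $|\langle\lambda,z\rangle|\ge1$, it satisfies \eqref{PW} because $|\delta_\lambda f(z)|\le|f(z)|+|f(\sigma_\lambda z)|$. Where $|\langle\lambda,z\rangle|<1$, it satisfies \eqref{PW} because the segment of integration stays within distance $\sqrt2$ of $z$. Thus (a) holds.
\end{proof}

\subsection{Vector-valued estimates}
From now on, $P_t$ is any symmetric Markov semigroup. For families $F=(F_t)_{t>0}$ of functions on $\Omega$, set
$$\|F\|_{\SQ_r}=\Big\|\Big(\int_0^\infty|F_t|^2\frac{dt}t\Big)^{1/2}\Big\|_r,\qquad
\|F\|_{\IN_p}=\Big\|\int_0^\infty|F_t|\frac{dt}t\Big\|_p .$$
These norms are unchanged when $F_t$ is replaced by $F_{ct}$. All operators below act at each fixed $t$ on families in $\SQ_2$ or $\IN_1$. Bounds in other norms are understood on the intersections with these spaces, and extend by density.

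A function $m(y)=\int_{[0,\infty)}e^{-vy}d\nu(v)$, with $\nu$ a finite complex measure, is said to be of \emph{Laplace type}. Such functions form an algebra. For an integer $n\ge1$, it contains $(1-e^{-y})^n$, $(1+y)^{-n}$ and
$$m_0(y)=\frac{1-e^{-y}}{y},\qquad m_1(y)=\frac{y}{(1+y)^{n+1}}=\frac1{(1+y)^{n}}-\frac1{(1+y)^{n+1}}.$$
It also contains $(1-e^{-y})^ny^{-s}$ for $0<s<n$. Indeed, with $\sigma=s/n$, the function $(1-e^{-y})y^{-\sigma}$ is the Laplace transform of the integrable function $(v^{\sigma-1}-(v-1)_+^{\sigma-1})/\Gamma(\sigma)$.

\begin{lem}\label{vector}
Let $1\le p<\infty$ and $1<r<\infty$.
\begin{enumerate}[label=(\roman*)]
\item If $m$ is of Laplace type and $c>0$, the map $(F_t)\mapsto(m(ctL)F_t)$ is bounded on $\IN_p$ and on $\SQ_r$. The bounds depend only on the exponent and the total variation of $\nu$.
\item If $j>\sigma>0$ with $j$ an integer, then $\|((tL)^{j-\sigma}P_tf)_t\|_{\SQ_r}\le C_{j,\sigma,r}\|f\|_r$.
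\end{enumerate}
\end{lem}

\begin{proof}
(i) By Minkowski's inequality it suffices to treat $P_{ct}$. For $h\ge0$, positivity and symmetry give
$$\int_\Omega h\int_0^\infty|P_{ct}F_t|\frac{dt}t\,d\mu\le\int_\Omega P^*h\int_0^\infty|F_t|\frac{dt}t\,d\mu .$$
So the bound on $\IN_p$ follows from (M1) in $L^{p'}$. Since $|P_{ct}F_t|^2\le P_{ct}|F_t|^2$, the bound on $\SQ_r$ follows for $r\ge2$, and then for $r<2$ by duality.

(ii) Use (M2), Minkowski's inequality and the identity
$$y^{j-\sigma}e^{-y}=\frac1{\Gamma(\sigma)}\int_0^\infty\frac{v^{\sigma-1}}{(1+v)^{j}}\,\big((1+v)y\big)^je^{-(1+v)y}\,dv .\qedhere$$
\end{proof}

\begin{lem}\label{GN}
Let $s>0$, $0<\tau<1$, $1<q_0,q_1\le\infty$ and $1/r=(1-\tau)/q_0+\tau/q_1$. Then, for $f\in\mathcal C$,
$$\|L^{\tau s}f\|_r\le C\,\|f\|_{q_0}^{1-\tau}\|L^sf\|_{q_1}^{\tau},$$
where $C$ depends only on $s,\tau,q_0,q_1$.
\end{lem}

\begin{proof}
Fix an integer $n>s$. We have $H_uf=u^sm(uL)L^sf$ with $m(y)=(1-e^{-y})^ny^{-s}$, which is of Laplace type. Therefore
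$$|H_uf|\le C\min\big(P^*f,\ u^sP^*(L^sf)\big).$$
Integrating against $u^{-\tau s-1}du$ and using (M3), we get
$$|L^{\tau s}f|\le C(P^*f)^{1-\tau}\big(P^*(L^sf)\big)^\tau .$$
H\"older's inequality and (M1) finish the proof.
\end{proof}

\section{Boundedness of the paraproduct pieces}\label{sec para}

In this section $L$ satisfies the Bernstein condition and $n\ge2$ is a fixed integer. Constants depend only on $n$, $K_n$ and the exponents involved. Put
\begin{gather*}
H_u=(I-P_u)^n,\qquad \phi_t=(I+tL)^{-n-1},\\
\beta_u(f,g)=H_u(fg)-fH_ug-gH_uf .
\end{gather*}
For $\rho>0$ and $\kappa\ge1$, define bilinear operators on families by
\begin{align*}
\Pi_{\rho,\kappa}(F,G)_t&=H_{\rho t}\big(\phi_{\kappa t}F_t\cdot\phi_tG_t\big),\\
B_{\rho,\kappa}(F,G)_t&=\beta_{\rho t}\big(\phi_{\kappa t}F_t,\ \phi_tG_t\big).
\end{align*}
The parameter $\kappa$ compares the scales of the two inputs, and $\rho$ compares the scale of the output with that of the second input.

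Let $\mathcal T=\{(a,b):a,b>0,\ a+b\le1\}$. For $(a,b)\in\mathcal T$, write $\|\cdot\|_{a,b}$ for the norm of a bilinear map $\SQ_{1/a}\times\SQ_{1/b}\to\IN_{1/(a+b)}$. By the bilinear Riesz--Thorin theorem for Bochner spaces \cite[Theorems 4.4.1 and 5.1.2]{BL}, this norm is log-convex on $\mathcal T$. The pointwise product has norm at most one, so Lemma \ref{vector}(i) gives
\begin{equation}\label{trivial}
\|\Pi_{\rho,\kappa}\|_{a,b}+\|B_{\rho,\kappa}\|_{a,b}\le C,\qquad(a,b)\in\mathcal T .
\end{equation}
We improve this bound in two ways. The first gives decay in $\rho$ whose order grows with $n$.

\begin{prop}\label{high}
Let $(a,b)\in\mathcal T$ and $\theta=\min(a,b)$. Then
$$\|\Pi_{\rho,\kappa}\|_{a,b}+\|B_{\rho,\kappa}\|_{a,b}\le C\min(1,\rho)^{n\theta}.$$
\end{prop}

\begin{proof}
Fix $t>0$ and $f,g\in L^2$. Write $f=\sum_{i\ge0}f_i$, where $f_0$ is the spectral part of $f$ in $[0,1/t]$ and $f_i$, $i\ge1$, is its part in $(2^{i-1}/t,2^i/t]$. Decompose $g$ in the same way. As $\kappa\ge1$, we have $\|\phi_{\kappa t}f_i\|_2\le C2^{-i(n+1)}\|f\|_2$, and similarly for $\phi_tg_l$. By \eqref{bernstein} and the closedness of $L^n$,
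\begin{equation}\label{smooth product}
\begin{split}
\|L^n(\phi_{\kappa t}f\cdot\phi_tg)\|_1&\le C\sum_{i,l\ge0}\Big(\frac{2^{\max(i,l)}}t\Big)^n2^{-(i+l)(n+1)}\|f\|_2\|g\|_2\\
&\le Ct^{-n}\|f\|_2\|g\|_2 .
\end{split}
\end{equation}
Since $I-P_u=\int_0^uP_vL\,dv$, we have $\|H_uh\|_1\le u^n\|L^nh\|_1$. Hence
$$\|H_{\rho t}(\phi_{\kappa t}f\cdot\phi_tg)\|_1\le C\rho^n\|f\|_2\|g\|_2 .$$
By the spectral theorem, $H_{\rho t}\phi_t$ and $H_{\rho t}\phi_{\kappa t}$ have norm at most $\rho^n$ on $L^2$. Taking $f=F_t$, $g=G_t$ and integrating in $t$, we obtain
$$\|\Pi_{\rho,\kappa}\|_{1/2,1/2}+\|B_{\rho,\kappa}\|_{1/2,1/2}\le C\rho^n .$$
Now $(a,b)=\theta(\frac12,\frac12)+(1-\theta)(a_0,b_0)$ with $(a_0,b_0)\in\mathcal T$. Interpolation with \eqref{trivial} at $(a_0,b_0)$ gives the bound $C\rho^{n\theta}$. For $\rho\ge1$, use \eqref{trivial} directly.
\end{proof}

The second improvement is decay in $\kappa$. It is important that its rate does not degenerate when an exponent becomes large. We obtain it from the covariance
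$$\operatorname{Cov}_u(f,g)=P_u(fg)-P_uf\cdot P_ug,\qquad V_u(f)=\operatorname{Cov}_u(f,\bar f).$$
By Jensen's inequality $V_u\ge0$, so the Cauchy--Schwarz inequality gives
\begin{equation}\label{CS}
|\operatorname{Cov}_u(f,g)|^2\le V_u(f)\,V_u(g)\le V_u(f)\,P_u|g|^2 .
\end{equation}
Moreover $H_u=\sum_{j=1}^n(-1)^j\binom nj(P_{ju}-I)$, and therefore
\begin{equation}\label{beta}
\beta_u(f,g)=\sum_{j=1}^n(-1)^j\binom nj\Big[\operatorname{Cov}_{ju}(f,g)+(I-P_{ju})f\cdot(I-P_{ju})g\Big].
\end{equation}

\begin{lem}\label{variance}
Let $2\le r<n$. Then, for all $\rho>0$,
$$\|((I-P_{\rho t})\phi_tF_t)_t\|_{\SQ_r}\le C\rho\|F\|_{\SQ_r},\qquad
\|(V_{\rho t}(\phi_tF_t))_t\|_{\IN_{r/2}}\le C\rho\|F\|_{\SQ_r}^2 .$$
\end{lem}

\begin{proof}
The first estimate follows from Lemma \ref{vector}(i), because
$$(I-P_{\rho t})\phi_t=\rho\,m_0(\rho tL)\,m_1(tL).$$
For the second, let $U_t=|\phi_tF_t|^2$. By \eqref{smooth product}, $U_t\in\Dom_1(L^n)$ for almost every $t$. By (M3) with $s=1$,
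$$c_{n,1}\,tLU_t=\int_0^\infty\Pi_{v,1}(F,\bar F)_t\,\frac{dv}{v^2}.$$
Proposition \ref{high} with $a=b=1/r$ bounds the $\IN_{r/2}$ norm of $\Pi_{v,1}(F,\bar F)$ by $C\min(1,v)^{n/r}\|F\|_{\SQ_r}^2$. Since $n/r>1$, we get
$$\|(tLU_t)_t\|_{\IN_{r/2}}\le C\|F\|_{\SQ_r}^2 .$$
Finally,
\begin{align*}
V_{\rho t}(\phi_tF_t)&=(P_{\rho t}-I)U_t+|\phi_tF_t|^2-|P_{\rho t}\phi_tF_t|^2\\
&\le\rho\,|m_0(\rho tL)\,tLU_t|+|(I-P_{\rho t})\phi_tF_t|\,\big(|\phi_tF_t|+|P_{\rho t}\phi_tF_t|\big).
\end{align*}
Both terms are controlled by the preceding estimates and Lemma \ref{vector}(i).
\end{proof}

\begin{prop}\label{gain}
Let $(a,b)\in\mathcal T$, $n\min(a,b)>1$ and $0<\delta<\min(1/2,1-a,1-b)$. Then
$$\|B_{\rho,\kappa}\|_{a,b}\le C_\delta\,(\rho/\kappa)^{\delta}.$$
\end{prop}

\begin{proof}
By \eqref{trivial} we may assume $\rho\le\kappa$. Suppose first that $a,b\le1/2$. Replacing $t$ by $\kappa t$ in Lemma \ref{variance}, we find for $1\le j\le n$ that
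\begin{align*}
\|((I-P_{j\rho t})\phi_{\kappa t}F_t)_t\|_{\SQ_{1/a}}&\le C(\rho/\kappa)\|F\|_{\SQ_{1/a}},\\
\|(V_{j\rho t}(\phi_{\kappa t}F_t))_t\|_{\IN_{1/(2a)}}&\le C(\rho/\kappa)\|F\|^2_{\SQ_{1/a}} .
\end{align*}
Lemma \ref{vector}(i) bounds $(I-P_{j\rho t})\phi_tG_t$ in $\SQ_{1/b}$ and $P_{j\rho t}|\phi_tG_t|^2$ in $\IN_{1/(2b)}$. Combining these with \eqref{CS}, \eqref{beta} and H\"older's inequality yields
\begin{equation}\label{half}
\|B_{\rho,\kappa}\|_{a,b}\le C(\rho/\kappa)^{1/2}\qquad\text{if }a,b\le1/2\text{ and }na>1 .
\end{equation}

Next suppose that $b>1/2$. Put $b_0=(b-\delta)/(1-2\delta)\in(0,1)$ and $\ell=a/(1-b)\in(0,1]$. Then
$$(a,b)=2\delta\,\big(\tfrac\ell2,\tfrac12\big)+(1-2\delta)\,\big(\ell(1-b_0),\,b_0\big).$$
Both points on the right belong to $\mathcal T$. The first satisfies the conditions of \eqref{half}, since $\ell/2>a$. Interpolating \eqref{half} with \eqref{trivial} proves the claim. If $a>1/2$, use the same convex combination with the coordinates exchanged. In that case \eqref{half} applies because $n>2$.
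\end{proof}

\section{Proofs of the fractional Leibniz rules}\label{sec proofs}

\subsection{The commutator estimate}

\begin{prop}\label{master}
If $L$ satisfies the Bernstein condition, then for $f,g\in\mathcal C$ and parameters as in Theorem \ref{commutator}, we have $fg\in\Dom_p(L^s)$ and \eqref{kpv} holds. The constant depends as stated in Theorem \ref{abstract}.
\end{prop}

\begin{proof}
\emph{Step 1: choice of $n$.} Choose $\epsilon<\delta<\delta'<\min(s,1/2,1/q')$. Let $\theta$ be the smallest of the reciprocals of $r_1,r_2,\widetilde r_1,\widetilde r_2$. Fix an integer $n$ with
$$n\theta(1-\delta/\delta')>s+1 .$$
Let $(a,b)$ be either $(1/r_1,1/r_2)$ or $(1/\widetilde r_2,1/\widetilde r_1)$. For $\rho\ge1$ we use Proposition \ref{gain}. For $\rho\le1$ we take a geometric mean of Proposition \ref{gain}, applied with $\delta'$ and given weight $\delta/\delta'$, and Proposition \ref{high}. In both cases
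$$\|B_{\rho,\kappa}\|_{a,b}\le C(\rho/\kappa)^\delta\min(1,\rho)^{s+1}.$$
Since $\epsilon<\delta<s$, it follows that
\begin{equation}\label{summable}
\int_1^\infty\!\!\int_0^\infty\rho^{-s}\kappa^\epsilon\,\|B_{\rho,\kappa}\|_{a,b}\,\frac{d\rho}\rho\frac{d\kappa}\kappa\le C .
\end{equation}

\emph{Step 2: paraproduct decomposition.} Let $Q_t=(tL)^nP_t/(n-1)!$, and let $E$ be the orthogonal projection onto $\ker L$. As $\eta\to0$,
$$\int_\eta^{1/\eta}Q_tf\,\frac{dt}t\longrightarrow f-Ef$$
in $L^2$. The left side is a finite combination of terms $(vL)^jP_vf$ with $v\in\{\eta,1/\eta\}$. By (M1) it is bounded in every $L^r$, $1<r<\infty$, so it converges in each of these spaces. The same holds for $g$.

The function $V_u(Ef)=P_u|Ef|^2-|Ef|^2$ is nonnegative and has integral zero, so it vanishes. By \eqref{CS} and \eqref{beta}, $\beta_u(Ef,\cdot)=0$, and likewise $\beta_u(\cdot,Eg)=0$. As $\beta_u$ is bounded from $L^{r_1}\times L^{r_2}$ to $L^p$, we conclude that
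\begin{equation}\label{decomposition}
\int_0^\infty|\beta_u(f,g)|\,\frac{du}{u^{1+s}}\le\iiint_{(0,\infty)^3} u^{-s}\,|\beta_u(Q_{t'}f,Q_tg)|\,\frac{du}u\frac{dt'}{t'}\frac{dt}t
\end{equation}
almost everywhere.

\emph{Step 3: summation.} For $0<\sigma<s$, set
$$\psi_\sigma(y)=y^{n-\sigma}(1+y)^{n+1}e^{-y}/(n-1)!,$$
so that $Q_t=t^\sigma\phi_t\psi_\sigma(tL)L^\sigma$. Define
$$F_t=\psi_\epsilon(tL)L^\epsilon f,\qquad G_t=\psi_{s-\epsilon}(tL)L^{s-\epsilon}g .$$
These families belong to $\SQ_2$, and Lemma \ref{vector}(ii) gives
$$\|F\|_{\SQ_{r_1}}\le C\|L^\epsilon f\|_{r_1},\qquad \|G\|_{\SQ_{r_2}}\le C\|L^{s-\epsilon}g\|_{r_2}.$$
In the region $t'\ge t$, substitute $t'=\kappa t$ and $u=\rho t$. With $F^\kappa_t=F_{\kappa t}$, we have
$$u^{-s}\beta_u(Q_{t'}f,Q_tg)=\rho^{-s}\kappa^\epsilon\,B_{\rho,\kappa}(F^\kappa,G)_t .$$
By Minkowski's inequality and \eqref{summable}, this region contributes at most $C\|L^\epsilon f\|_{r_1}\|L^{s-\epsilon}g\|_{r_2}$ to the $L^p$ norm of \eqref{decomposition}. Since $\beta_u$ is symmetric, the region $t'<t$ is handled by exchanging $f$ and $g$. It contributes at most $C\|L^{s-\epsilon}f\|_{\widetilde r_1}\|L^\epsilon g\|_{\widetilde r_2}$.

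\emph{Step 4: conclusion.} By dominated convergence, $\int_\eta^\infty\beta_u(f,g)u^{-s-1}du$ converges in $L^p$ as $\eta\to0$. By (M3) and H\"older's inequality, the corresponding integrals of $fH_ug$ and $gH_uf$ converge in $L^p$ to $c_{n,s}fL^sg$ and $c_{n,s}gL^sf$. So the integral of $H_u(fg)$ converges as well. By (M3) again, $fg\in\Dom_p(L^s)$ and
$$L^s(fg)-fL^sg-gL^sf=\frac1{c_{n,s}}\int_0^\infty\beta_u(f,g)\,\frac{du}{u^{1+s}}.$$
Step 3 now gives \eqref{kpv}.
\end{proof}

\subsection{Proofs of the main theorems}

\begin{proof}[\bf Proof of Theorem \ref{abstract}]
Assume (i). Proposition \ref{master} gives \eqref{kpv}. Fix admissible exponents, let $q>1$ be the smallest of $p_1,p_2,\widetilde p_1,\widetilde p_2$, and set
$$X=\|L^sf\|_{p_1}\|g\|_{p_2},\qquad Y=\|f\|_{\widetilde p_1}\|L^sg\|_{\widetilde p_2}.$$
For $0<\tau<1$ and $i=1,2$, define
$$\frac1{r_i(\tau)}=\frac\tau{p_i}+\frac{1-\tau}{\widetilde p_i}.$$
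By admissibility, $q\le r_i(\tau)<\infty$ and $1/r_1(\tau)+1/r_2(\tau)=1/p$. Lemma \ref{GN} gives
$$\|L^{\tau s}f\|_{r_1(\tau)}\|L^{(1-\tau)s}g\|_{r_2(\tau)}\le CX^\tau Y^{1-\tau}\le C(X+Y).$$
Choose $\tau$ so small that $\epsilon=\tau s<\min(1/2,1/q')$. Apply \eqref{kpv} with $r_i=r_i(\tau)$ and $\widetilde r_i=r_i(1-\tau)$. Its right side is at most $C(X+Y)$. Since $\|gL^sf\|_p\le X$ and $\|fL^sg\|_p\le Y$, we obtain (ii).

Conversely, apply (ii) with $s=n$, $p=1$ and all other exponents equal to $2$. Because $\mathcal C$ is a core and $L^n$ is closed on $L^1$, the inequality extends to $f,g\in\Dom_2(L^n)$. Restricting it to $\mathcal E_A$ gives \eqref{bernstein}.
\end{proof}

\begin{proof}[\bf Proof of Theorems \ref{main} and \ref{commutator}]
For $L=-\Delta_k$ we have $\mathcal S(\R^d)\subset\mathcal C$. Apply Theorem \ref{abstract} and Proposition \ref{dunkl bernstein}. The value $K_n=4^n$ does not involve $d$, $R$ or $k$.
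\end{proof}

\begin{proof}[\bf Proof of Corollary \ref{chain}]
We use the classical reduction to imaginary exponentials. Write $[h]=\|(-\Delta_k)^sh\|_p$. Theorem \ref{main} provides $M=M(s,p)\ge1$ such that
$$[gh]\le M\big([g]\,\|h\|_\infty+\|g\|_\infty[h]\big).$$
By induction, $[f^j]\le(2M)^{j-1}[f]$. Summing the exponential series, we see that the Schwartz function $e_\xi=e^{i\xi f}-1$ satisfies $[e_\xi]\le e^{2M}[f]$ for $|\xi|\le1$. From $e_{2\xi}=e_\xi^2+2e_\xi$ and $|e_\xi|\le2$ we get $[e_{2\xi}]\le(4M+2)[e_\xi]$. Hence
$$[e_\xi]\le C(1+|\xi|)^N[f],\qquad\xi\in\R,$$
where $C$ and $N$ depend only on $M$. We may assume that $\Phi$ has compact support, so that $\Phi(y)=\int\varphi(\xi)(e^{i\xi y}-1)\,d\xi$ with $\varphi\in\mathcal S(\R)$. Integrating the last estimate against $|\varphi|$ proves the claim.
\end{proof}

\subsection{Three further operators}\label{sec other}

\begin{proof}[\bf Proof of Theorem \ref{others}]
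We define each operator and check the hypotheses of Proposition \ref{criterion} with $\mathcal P_A=\mathcal E_A$. Theorem \ref{abstract} then applies with $K_n=4^n$.

\emph{The Ornstein--Uhlenbeck operator.} Let $L=-\Delta_k+\langle x,\nabla\rangle$ on $L^2(e^{-|x|^2/2}d\mu_k)$. By \cite{Ro}, its eigenfunctions of eigenvalue $j$ are the polynomials $e^{-\Delta_k/2}h$ with $h$ homogeneous of degree $j$, and these are complete. The formula
$$P_tf(x)=\big(e^{(1-e^{-2t})\Delta_k/2}f\big)(e^{-t}x)$$
shows that the semigroup is Markov. The space $\mathcal E_A$ consists of the polynomials of degree at most $A$. Condition (b) holds with the operators $D_j$ of Proposition \ref{dunkl bernstein}, and they lower the degree.

\emph{The sphere.} For $d\ge2$, let $Lf$ be the restriction of $-\Delta_k[f(x/|x|)]$ to the unit sphere, equipped with the weight of $\mu_k$. Its eigenfunctions are the $h$-harmonics, with eigenvalue $j(j+d_k-2)$ in degree $j$. Those of degree at most $j$ span the restrictions of the polynomials of degree at most $j$ \cite{DX}. By \eqref{product}, condition (b) holds with the operators $x_i\partial_l-x_l\partial_i$ for $i<l$ and $\sqrt{k(\lambda)/2}\,\delta_\lambda$ for $\lambda\in R$. None of them raises the degree.

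\emph{The torus.} Let $R$ be a crystallographic root system spanning $\R^d$, with arbitrary root lengths, positive roots $R_+$ and coroot lattice $Q^\vee$. Write $x_\alpha=\langle\alpha,x\rangle$, and let $\sigma_\alpha$ be the reflection in $\alpha^\perp$. On $\R^d/2\pi Q^\vee$, with the weight $\prod_{\alpha\in R_+}|\sin(x_\alpha/2)|^{2k(\alpha)}$, the Heckman--Opdam Laplacian (see \cite{Op}) is
$$Lf=-\Delta f+\sum_{\alpha\in R_+}k(\alpha)\Big(-\cot\frac{x_\alpha}2\,\partial_\alpha f+\frac{|\alpha|^2\,(f-f\circ\sigma_\alpha)}{4\sin^2(x_\alpha/2)}\Big).$$
The identity in (b) holds with $\partial_1,\dots,\partial_d$ and
$$D_\alpha f=|\alpha|\sqrt{k(\alpha)/2}\ \frac{f-f\circ\sigma_\alpha}{1-e^{-ix_\alpha}},\qquad\alpha\in R_+ .$$
For trigonometric polynomials we have $\langle Lf,g\rangle=\sum_j\langle D_jf,D_jg\rangle$. This follows by integration by parts when $k\ge1$, and for all $k\ge0$ by analytic continuation.

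For a weight $\nu$, put $e_\nu=e^{i\langle\nu,x\rangle}$ and
$$\Lambda(\nu)=|\nu|^2+\sum_{\alpha\in R_+}k(\alpha)|\langle\nu,\alpha\rangle| .$$
The function $\Lambda$ is $G$-invariant and strictly convex. The $\alpha$-term of $L$ is unchanged when $\alpha$ is replaced by $-\alpha$, so in computing it we may assume $m=2\langle\nu,\alpha\rangle/|\alpha|^2\ge0$. With $z=e^{-ix_\alpha}$, this term sends $e_\nu$ to
$$k(\alpha)|\alpha|^2\Big(\frac m2\,\frac{1+z}{1-z}-\frac{z(1-z^m)}{(1-z)^2}\Big)e_\nu
=k(\alpha)|\alpha|^2\Big(\frac m2\,e_\nu+\sum_{j=1}^{m-1}(m-j)\,e_{\nu-j\alpha}\Big).$$
The weights $\nu-j\alpha$ lie strictly between $\nu$ and $\sigma_\alpha\nu$, so they have smaller $\Lambda$. Thus $L$ is triangular with diagonal entries $\Lambda(\nu)$. Being symmetric, it has an orthonormal basis of polynomial eigenfunctions, and
$$\mathcal E_A=\operatorname{span}\{e_\nu:\Lambda(\nu)\le A\}.$$
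Each $D_\alpha e_\nu$ is a combination of exponentials with weights on the segment from $\nu$ to $\sigma_\alpha\nu$. Hence $\mathcal E_A$ is stable under $D_\alpha$, and it is clearly stable under $\partial_j$.

It remains to check the Markov property in the last two cases. We have $|D_jf|\le C\|\nabla f\|_\infty$, and polynomials are dense in $C^1$. So $C^1$ is a core for the form of $L$, which equals $\sum_j\|D_jf\|_2^2$ there. If $f$ is real and $\chi\in C^1(\R)$ satisfies $|\chi'|\le1$, then $|D_j\chi(f)|\le|D_jf|$. The form is therefore a Dirichlet form \cite[Theorems 1.4.1 and 3.1.1]{FOT}, and $L1=0$ gives $P_t1=1$.
\end{proof}

\end{document}
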